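\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\ratmap}{\dashrightarrow}

\title[Rigidity of Pfaffian Fano 3-folds]{A short proof of the rigidity criterion for Pfaffian Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

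\begin{document}

\begin{abstract}
Ahmadinezhad and Okada, building on work of Brown and Zucconi, showed that a general Pfaffian Fano 3-fold is birationally rigid exactly when it has no centre of Type $\I$ or $\II_1$. We give a short proof that uses the results of neither paper. A single comparison of plurianticanonical sections shows that $66$ of the $69$ families are non-rigid, with no Sarkisov link computed. The other three families are treated together, by means of a common normal form.
\end{abstract}

\maketitle

\section{Introduction}

A Fano 3-fold $X$ with $\mbQ$-factorial terminal singularities and Picard number one is a possible end product of the Minimal Model Program. It is \emph{birationally rigid} if it is the only such product in its birational class, that is, if every Mori fibre space birational to $X$ is isomorphic to $X$. If moreover all its birational self-maps are biregular, it is \emph{birationally super-rigid}.

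\subsection{Rigidity in low codimension}
Fano 3-folds of index one are sorted by the codimension of the embedding given by their anticanonical ring \cite{ABR}. In codimension one a general member of each of the $95$ families is rigid, by Corti, Pukhlikov and Reid \cite{CPR}. In codimension two this holds for $19$ of the $85$ families; see \cite{Okada}. This article is about codimension three.

\subsection{Pfaffian Fanos}
By a \emph{Pfaffian Fano $3$-fold} we mean a quasi-smooth Fano 3-fold $X\subset\mbP(a_0,\dots,a_6)$ in one of the $69$ families whose anticanonical ring is defined by the five Pfaffians of a $5\times5$ skew-symmetric matrix $M$ \cite{ABR}. It is \emph{general} if the entries of $M$ are general polynomials of the prescribed degrees. We put $A=-K_X$.

\begin{Def}\label{def:typeI}
A point $\msp\in X$ of type $\frac1r(1,a,r-a)$ is a \emph{Type $\I$ centre} if $(A^3)>\frac1{ra(r-a)}$ and, in suitable homogeneous coordinates, $\msp$ is a vertex at which three coordinates of weights exactly $1,a,r-a$ are local orbifold coordinates on $X$. A \emph{Type $\II_1$ centre} is a point produced by a Type $\II_1$ unprojection \cite[\S9]{Reid}.
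\end{Def}

Which families have such centres is part of their biregular classification; see \cite{AO,BF}. There are $64$ families with a Type $\I$ centre. The other five are listed below, and this list is all that we need to know about Type $\II_1$.
\[
\begin{array}{l|c|c}
X & (A^3) & \text{Type $\II_1$ centre}\\ \hline
X_{16,17,18,19,20}\subset\mbP(1,5,6,7,8,9,10) & 1/42 & \text{none}\\
X_{14,15,16,17,18}\subset\mbP(1,5,5,6,7,8,9) & 1/30 & \text{none}\\
X_{12,13,14,15,16}\subset\mbP(1,4,5,5,6,7,8) & 1/20 & \text{none}\\
X_{10,11,12,13,14}\subset\mbP(1,3,4,5,5,6,7) & 1/12 & \frac15(1,2,3)\\
X_{7,8,8,9,10}\subset\mbP(1,2,3,3,4,4,5) & 1/4 & \frac14(1,1,3)
\end{array}
\]

\begin{main}[Ahmadinezhad--Okada \cite{AO}]
A general Pfaffian Fano $3$-fold is birationally rigid if and only if it has neither a Type $\I$ centre nor a Type $\II_1$ centre.
\end{main}

\subsection{Comparison with earlier work}
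The known proof has three parts. For the $64$ families it quotes Brown and Zucconi \cite{BZ}, who compute Sarkisov links by variation of GIT quotients. In degrees $1/12$ and $1/4$, the authors of \cite{AO} construct a link and must show that it does not return to $X$. To do so they exclude or untwist every other centre, and then study multisections of auxiliary elliptic fibrations. Finally, they treat the three rigid families one at a time.

We replace the first two parts by one criterion, Proposition~\ref{prop:crit}. The idea is that if a link returns to $X$, then the class group determines the equation $g$ of the divisor it contracts. Dividing a suitable form $h$ by $g$ then gives the target more plurianticanonical sections than $X$ has. At a Type $\I$ centre, $g$ and $h$ are two of the coordinates, and the argument applies to every quasi-smooth member. At a Type $\II_1$ centre they come from counting monomials. No other centre has to be examined.

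Following divisor classes and linear systems through a link is a familiar device in the classification of $\mbQ$-Fano 3-folds, for instance in Prokhorov's work \cite{Pro}. The local description in Lemma~\ref{lem:lead} is Reid's parametrisation of a Type $\II$ unprojection divisor \cite[\S9]{Reid}; see also \cite{BF}.

For rigidity we use, as \cite{AO} does, the test classes and quadratic involutions of \cite{CPR}. Here the saving comes from writing the three families in one form, applying one exclusion lemma throughout, and using generality freely. We do not recover the explicit links of \cite{BZ} or the explicit generality conditions of \cite{AO}, which are not part of the Main Theorem.

\subsection{Notation and conventions}
We work over $\mbC$. A \emph{form} is a homogeneous element of $R=\bigoplus R_m$, where $R_m=H^0(X,mA)$. The vertex belonging to a coordinate $\xi$ is $\msp_\xi$. With $M=(m_{ij})$, the relations of $R$ are
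\begin{align*}
F_1&=m_{23}m_{45}-m_{24}m_{35}+m_{25}m_{34},\\
F_2&=m_{13}m_{45}-m_{14}m_{35}+m_{15}m_{34},\\
F_3&=m_{12}m_{45}-m_{14}m_{25}+m_{15}m_{24},\\
F_4&=m_{12}m_{35}-m_{13}m_{25}+m_{15}m_{23},\\
F_5&=m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}.
\end{align*}
A row operation on $M$ is always accompanied by the same column operation, and does not change $X$. There are rational numbers $\omega_i$ with
\begin{equation}\label{eq:adj}
\deg m_{ij}=\omega_i+\omega_j>0,\qquad \textstyle\sum a_i-1=2\sum\omega_i,
\end{equation}
the second equality being the adjunction formula \cite[\S2]{CR}. In particular the seven coordinates generate $R$ minimally.

The punctured affine cone $U$ over $X$ is smooth, so $M$ vanishes nowhere on it. The action of $\mbC^*$ on $U$ has finitely many non-free orbits, and these are the singular points of $X$. The Picard number of $X$ is one \cite{BF}. The following sharper fact is used tacitly in \cite{AO}, and we include a proof for completeness.

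\begin{Lem}\label{lem:cl}
We have $\Cl(X)=\mbZ A$. Thus every effective Weil divisor on $X$ is cut out by a form.
\end{Lem}

\begin{proof}
We use the local Lefschetz theorem \cite[Part II, \S1.3]{GM}. Let $W\subset\mbA^N$ be a smooth connected locally closed subvariety of dimension $n$ with $0\in\overline W$. Let $H$ be a linear subspace of codimension $c$, $\Sigma$ a small sphere about $0$, and $H_\varepsilon$ a sufficiently thin neighbourhood of $H$. The theorem says that $\pi_i(W\cap\Sigma\cap H_\varepsilon)\to\pi_i(W\cap\Sigma)$ is bijective for $i<n-c-1$.

The set $Q\subset\mbA^{10}$ of skew matrices of rank $2$ is the Pl\"ucker $\mbC^*$-bundle over $\operatorname{Gr}(2,5)$, so it is $2$-connected. Take
\[
W=\{(u,P)\in\mbA^7\times\mbA^{10}\mid M(u)+P\in Q\}\cong\mbA^7\times Q,\qquad H=(P=0).
\]
Then $n-c-1=3$ and $W\cap H=U$. As $\overline W\setminus W$ meets $H$ only at $0$, the set $W\cap\Sigma\cap H_\varepsilon$ retracts onto $U\cap\Sigma$. Both $W$ and $U$ are weighted cones, so $U$ is $2$-connected.

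This remains true after deleting finitely many orbits. Hence the smooth locus $X^\circ$ is simply connected and $H^2(X^\circ,\mbZ)$ is freely generated by $c_1(A)$. The kernel of $c_1\colon\Cl(X)\to H^2(X^\circ,\mbZ)$ is torsion because the Picard number is one, and so it is zero because $\pi_1(X^\circ)=1$.
\end{proof}

Let $\mcH\subset|nA|$ be a mobile linear system, and let $Y\to X$ be an extremal divisorial contraction in the Mori category with exceptional divisor $E$ of discrepancy $a_E$. If $\ord_E\mcH>na_E$, we call the image of $E$ a \emph{maximal centre} of $\mcH$. Besides the 3-fold Minimal Model Program and the classification of terminal quotient singularities, we use the following standard results.

\begin{Thm}\label{thm:std}\
\begin{enumerate}
\item \textup{(Noether--Fano inequality, \cite{Corti}.)} Every Mori fibre space $V$ has a very ample linear system whose transform on $X$, under any birational map $X\ratmap V$ other than an isomorphism, has a maximal centre.
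\item \textup{(\cite[\S5.3]{CPR}.)} If a nonsingular point $\msp$ is a maximal centre of $\mcH\subset|nA|$, then $\mult_\msp(H_1\cdot H_2)>4n^2$ for general $H_1,H_2\in\mcH$.
\item \textup{(Kawamata, \cite{Kaw}.)} The only extremal divisorial contraction whose centre contains a point of type $\frac1r(1,a,r-a)$ is the blowup of that point with weights $\frac1r(1,a,r-a)$, called the Kawamata blowup.
\end{enumerate}
\end{Thm}

\paragraph{\bf The structure of the proof}
Section~\ref{sec:smooth} disposes of curves and nonsingular points. Section~\ref{sec:methods} contains the exclusion lemma for singular points and the criterion for non-rigidity. The three rigid families are treated in Section~\ref{sec:rigid}, the two families of Type $\II_1$ in Section~\ref{sec:II}, and the remaining $64$ in Section~\ref{sec:I}. The Main Theorem is the union of Theorems~\ref{thm:rigid}, \ref{thm:II} and~\ref{thm:I}.

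\section{Exclusion of curves and nonsingular points}\label{sec:smooth}

This step is the usual one from \cite{CPR}.

\begin{Prop}\label{prop:smooth}
If $X$ has degree $1/42$, $1/30$ or $1/20$, then every maximal centre is a singular point of $X$.
\end{Prop}

\begin{proof}
Let $Z=H_1\cdot H_2$ for general members of a mobile system $\mcH\subset|nA|$, so that $(A\cdot Z)=n^2(A^3)$. A curve $C$ which is a maximal centre lies in the smooth locus by Theorem~\ref{thm:std}(3). Thus $(A\cdot C)\ge1$ and $\mult_C\mcH>n$. This gives $(A\cdot Z)>n^2$, which is false.

Let $\msp$ be a nonsingular point and $x_j$ a coordinate not vanishing at it. For $i\ne j$ choose $c_i\in\mbC$ so that $x_i^{a_j}-c_ix_j^{a_i}$ vanishes at $\msp$. These binomials have finitely many common zeros. Their degrees are at most $90$, $72$, $56$ in the three cases, hence less than $4/(A^3)$. Every irreducible curve $C$ is cut properly by one of them, so $\mult_\msp C\le4(A\cdot C)/(A^3)$. Summing over the components of $Z$ gives $\mult_\msp Z\le4n^2$, and Theorem~\ref{thm:std}(2) excludes $\msp$.
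\end{proof}

\section{Methods for singular points}\label{sec:methods}

From now on $\msp\in X$ is a point of type $\frac1r(1,a,r-a)$ and $\varphi\colon Y\to X$ is its Kawamata blowup. The exceptional divisor is $E\cong\mbP(1,a,r-a)$, and
\[
B:=-K_Y=\varphi^*A-\tfrac1rE,\qquad (E^3)=\frac{r^2}{a(r-a)},\qquad (B^3)=(A^3)-\frac1{ra(r-a)}.
\]

Expand a form $f$ in local orbifold coordinates of weights $1,a,r-a$ at $\msp$. We write $\nu(f)=r\ord_E(f)$ for the least weight that occurs, and call the part of that weight the \emph{leading part} of $f$. The proper transform of $(f=0)$ has class $(\deg f)\varphi^*A-\frac{\nu(f)}rE$, and it meets $E$ in the zero locus of the leading part. We have
\begin{equation}\label{eq:cong}
\nu(f)\equiv\deg f\pmod r,\qquad \nu(f)>0\iff f(\msp)=0.
\end{equation}
We use \eqref{eq:cong} constantly to round lower bounds for $\nu$ upwards. For example, $\nu(f)\ge\deg f$ if $\deg f<r$, or if $\deg f=r$ and $f(\msp)=0$.

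\subsection{Exclusion}
For a rational number $\theta>0$ put $L_\theta=\varphi^*A-\frac\theta rE$, so that $L_1=B$. A set of forms is \emph{$\theta$-isolating} if its members satisfy $\nu(f)\ge\theta\deg f$ and have finitely many common zeros on $X$.

\begin{Lem}\label{lem:nef}
If $\nu(f)\ge\theta\deg f$, then every irreducible curve $C$ with $(L_\theta\cdot C)<0$ is the proper transform of a curve in $(f=0)$. In particular, $L_\theta$ is nef if there is a $\theta$-isolating set.
\end{Lem}

\begin{proof}
The class $L_\theta$ is positive on curves in $E$. It is also a nonnegative combination of $E$ and the proper transform of $(f=0)$.
\end{proof}

\begin{Lem}\label{lem:excl}
Let $\theta=\theta_\msp:=ra(r-a)(A^3)$. Then $(L_\theta\cdot B^2)=0$. If $L_\theta$ is nef, then $\msp$ is not a maximal centre.
\end{Lem}

\begin{proof}
For $D=n\varphi^*A-\frac\mu rE$ we have $(L_\theta\cdot D^2)=(n^2-\mu^2)(A^3)$. This vanishes for $D=B$. If $L_\theta$ is nef and $D$ is the class of a mobile system, it is nonnegative, so $\mu\le n$.
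\end{proof}

\subsection{A criterion for non-rigidity}
Set
\[
I_m=\{f\in R_m\mid\nu(f)>m\}=H^0(Y,mB-E).
\]

\begin{Prop}\label{prop:crit}
Suppose that $B$ is nef and big. Let $\lambda$ be the least integer with $I_\lambda\ne0$, and let $0\ne g\in I_\lambda$. If some $h\in I_m$ with $m<\lambda+r$ is not divisible by $g$, then $X$ is not birationally rigid.
\end{Prop}

\begin{proof}
If $g$ were a product of two forms of positive degree, one of them would satisfy $\nu>\deg$, against the choice of $\lambda$. So $(g=0)$ is a prime divisor by Lemma~\ref{lem:cl}, and it is not a component of $(h=0)$.

We first check that $\varphi$ starts a link. The divisor $E$ is negative on one extremal ray of $Y$, hence positive on the other. If $B$ is zero on this second ray, then the proper transforms of $(g=0)$ and $(h=0)$ are both negative on it. The ray is then small, and we flop it. Next we flip for as long as the new ray is small. At each stage the new ray is positive against $B$, which is big, and against $E$, which is effective and negative on the flopped or flipped curves. As flips terminate, we reach a small modification $Y'$ of $Y$ whose new ray gives one of the following:
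\begin{itemize}
\item a Mori fibration over a base of positive dimension;
\item the contraction $Y'\to X'$ of a prime divisor $G\ne E$, where $X'$ is a $\mbQ$-factorial terminal Fano 3-fold of Picard number one.
\end{itemize}

Suppose that $X$ is rigid. Then the second case occurs and $X'\cong X$. The group $\Cl(Y')$ has basis $B,E$, and its quotient $\Cl(X')$ by $G$ is generated by $A'=-K_{X'}$, the image of $B$. Hence $G\sim cB\pm E$ for some integer $c$. Pushing forward to $X$ shows that $c>0$. Pushing forward to $X'$ then shows that the sign is minus and that the image of $E$ is linearly equivalent to $cA'$. So for every $j$ we have an injection
\[
I_j=H^0(Y',jB-E)\hookrightarrow H^0(X',(j-c)A')\cong R_{j-c}.
\]
Taking $j=\lambda$ gives $c\le\lambda$, while $G\in|cB-E|$ gives $c\ge\lambda$. Therefore $\dim I_m\le\dim R_{m-\lambda}$.

On the other hand $m-\lambda<r$, so $gR_{m-\lambda}\subset I_m$ by \eqref{eq:cong}. This subspace does not contain $h$, a contradiction.
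\end{proof}

\section{Pfaffian Fano $3$-folds of degrees $1/42$, $1/30$ and $1/20$}\label{sec:rigid}

These families are the cases $k=6,5,4$ of
\[
X\subset\mbP(1,5,k,k+1,k+2,k+3,k+4),\quad \deg m_{ij}=k+i+j-3,\quad (A^3)=\frac1{k(k+1)}.
\]
Their baskets are
\[
\begin{array}{ll}
k=6:&\frac12(1,1,1),\ \frac13(1,1,2),\ \frac15(1,1,4),\ \frac15(1,2,3),\ \frac17(1,1,6);\\[2pt]
k=5:&\frac15(1,1,4),\ 2\times\frac15(1,2,3),\ \frac16(1,1,5);\\[2pt]
k=4:&\frac12(1,1,1),\ \frac14(1,1,3),\ 2\times\frac15(1,1,4),\ \frac15(1,2,3).
\end{array}
\]

\begin{Thm}\label{thm:rigid}
A general $X$ is birationally super-rigid for $k=5,6$, and birationally rigid for $k=4$.
\end{Thm}

Since $M$ is general, we can take as coordinates $x,y$ of weights $1,5$ together with
\[
(z_0,z_1,z_2,z_3,z_4)=(m_{12},m_{13},m_{14},m_{15},m_{25}),\qquad\deg z_i=k+i.
\]
Modulo $x$, the other entries are $m_{23}=\alpha z_2$, $m_{24}=\beta z_3$ and
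\[
\begin{array}{c|ccc}
k&m_{34}&m_{35}&m_{45}\\ \hline
6&\gamma z_4+\gamma'y^2&\delta yz_0&\varepsilon yz_1+\varepsilon'z_0^2\\
5&\gamma z_4&q(y,z_0)&z_1\ell(y,z_0)\\
4&\gamma z_4&z_0\ell(y,z_1)&q(y,z_1)+\varepsilon z_0z_2
\end{array}
\]
Here $\ell$ is linear, $q$ is quadratic, and all coefficients are general. Every monomial of the right degree is displayed, except for $z_0^2$ in $m_{34}$ when $k=4$. That term has been absorbed into $z_4=m_{25}$ by adding a multiple of $z_0$ times the first row to the fifth.

If $x=y=z_0=z_1=0$, then $F_5,F_3,F_1$ give in turn $z_2=z_3=z_4=0$. So the projection
\[
\pi=(x:y:z_0:z_1)\colon X\to\mbP(1,5,k,k+1)
\]
is a finite morphism.

At $\msp_y$ exactly one of the $m_{ij}$ with $i<j$ is nonzero. Thus $\msp_y\in X$, and the three Pfaffians containing that entry eliminate three of the $z_i$:
\[
\begin{array}{c|c|c|c}
k&\text{nonzero entry}&\text{local coordinates}&\text{type of }\msp_y\\ \hline
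6&m_{34}&x,z_1,z_2&\frac15(1,2,3)\\
5&m_{35}&x,z_1,z_4&\frac15(1,1,4)\\
4&m_{45}&x,z_3,z_4&\frac15(1,2,3)
\end{array}
\]

\subsection{Exclusion of the points other than $\msp_y$}

\begin{Lem}\label{lem:others}
No singular point $\msp\ne\msp_y$ is a maximal centre.
\end{Lem}

\begin{proof}
By Lemmas~\ref{lem:nef} and~\ref{lem:excl}, it suffices to find a $\theta$-isolating set for $\theta=\theta_\msp$. In the first three cases the set cuts out a fibre of $\pi$.

\smallskip
\emph{(a) Index $2$ or $3$.} Here $k=4$ or $6$, and $\theta\le\frac1{k+1}$. The forms $x,y,z_1$ have degrees prime to $r$ and at most $k+1$, so they are $\theta$-isolating.

\smallskip
\emph{(b) Type $\frac1{k+1}(1,1,k)$.} Here $\theta=1$. Take $x,z_0,y'$, where $y'=y$ for $k=5,6$, and for $k=4$ it is the linear form in $y,z_1$ vanishing at $\msp$. All three vanish at $\msp$ and have degree at most $r$.

\smallskip
\emph{(c) $k=5$, type $\frac15(1,2,3)$.} Again $\theta=1$. The point lies on the $(y,z_0)$-line, where $F_4=z_0q$. So it is a root of $q$, and $z_0\ell$ does not vanish there. From $F_3$ we get $\nu(m_{45})\ge6$. For a suitable constant $c$, the difference $m_{45}-(z_1+cxz_0)\ell$ has $\nu\ge6$ too. Hence $\nu(z_1+cxz_0)\ge6$. Take this form, $x$, and the linear form in $y,z_0$ vanishing at $\msp$.

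\smallskip
\emph{(d) $k=6$, type $\frac15(1,1,4)$.} Here $\theta=\frac{10}{21}<\frac12$. The point lies on the $(y,z_4)$-line, where $F_1=z_4m_{34}$. So $m_{34}(\msp)=0$ and $y(\msp)\ne0$. With $c=-\gamma'/\gamma$, both $m_{34}$ and $z_4-cy^2$ have $\nu\ge5$. Therefore
\[
F_4=yg+(\text{terms with }\nu\ge7),\qquad g=\delta z_0^2-cyz_1+c'xyz_0,
\]
for some constant $c'$, and $\nu(g)\ge7$. Take $x,m_{34},g$, of degrees $1,10,12$.

On their common zero locus, $F_4$ and $F_5$ give $z_2z_3=0$ and $\alpha z_2^2=\beta z_1z_3$, so $z_2=0$. Then $F_2$ gives $z_1(\varepsilon yz_1+\varepsilon'z_0^2)=0$. Together with $\delta z_0^2=cyz_1$, this forces $z_0=yz_1=0$. So the locus lies in two fibres of $\pi$.

\smallskip
\emph{(e) $k=4$, type $\frac14(1,1,3)$.} Here $\msp=\msp_{z_0}$ and $\theta=\frac35$. From $F_4$ and $F_3$ we get $\nu(m_{35})\ge5$ and $\nu(m_{45})\ge6$. Let $z_0\ell'$ be the sum of the terms of $m_{35}$ divisible by $z_0$, so that $\ell'\equiv\ell$ modulo $x$. Each remaining term has two factors vanishing at $\msp$, hence has $\nu\ge5$. Thus $\nu(\ell')\ge5$. Take $x,\ell',m_{45}$, of degrees $1,5,10$.

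On their common zero locus $m_{35}=0$, and $F_1,F_3,F_5$ give in turn $z_4=z_3=z_2=0$. Then $\ell=q=0$, so $y=z_1=0$, and the locus is $\{\msp\}$.
\end{proof}

\subsection{Exclusion of the point $\msp_y$ for $k=5,6$}

\begin{Lem}\label{lem:py}
If $k=5$ or $6$, then $\msp_y$ is not a maximal centre.
\end{Lem}

\begin{proof}
The set $\Gamma=(x=z_0=0)\cap X$ has pure dimension one and meets $(z_1=0)$ in a finite set, because $\pi$ is finite. Put $x=z_0=0$ and $z_1=1$. Then $F_5$ and $F_4$ give $z_3=\frac\alpha\beta z_2^2$ and $z_4=\frac{\alpha^2}\beta z_2^3$, and $F_2$ becomes
\[
c_1z_2^{k-4}y^2+c_2y+c_3z_2^5,\qquad c_1c_2c_3\ne0.
\]
This is irreducible, since its discriminant $c_2^2-4c_1c_3z_2^{k+1}$ is not a square. Hence $\Gamma$ is irreducible.

For $k=6$ we have $z_0m_{34}=z_1m_{24}-z_2m_{23}$, and for $k=5$ we have $z_0m_{35}=z_1z_4-z_3m_{23}$. So $\nu(z_0)=k$, and the leading part of $z_0$ contains $z_2^2$ or $z_1z_4$ respectively. In particular it is not divisible by $x$. The proper transforms of $(x=0)$ and $(z_0=0)$ therefore have classes $B$ and $kB$ and share no curve in $E$. Their intersection is a positive multiple of the proper transform $\tilde\Gamma$.

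Let $\theta=\theta_\msp$, which is $\frac23$ or $\frac57$. Then $(L_\theta\cdot\tilde\Gamma)=0$ by Lemma~\ref{lem:excl}. Lemma~\ref{lem:nef}, applied to $x$ and $z_0$, shows that $L_\theta$ is nonnegative on all other curves. So $L_\theta$ is nef and Lemma~\ref{lem:excl} applies.
\end{proof}

\subsection{The point $\msp_y$ for $k=4$ and a birational involution}

\begin{Lem}\label{lem:inv}
Let $k=4$, and let $\msp_y$ be a maximal centre of $\mcH\subset|nA|$. Then there is a birational involution $\sigma$ of $X$ with $\sigma_*\mcH\subset|n'A|$ and $n'<n$.
\end{Lem}

\begin{proof}
From $F_1$ we get $\nu(m_{23})\ge6$. So $x,z_0,z_1,m_{23}$ lift to sections of $B,4B,5B,6B$. Where all four vanish on $X$ we have $z_2=0$, and then $z_3=z_4=0$ by $F_3$ and $F_1$. This leaves only $\msp_y$. The same two equations show that the weight $4$ part of $z_0$ is a nonzero multiple of $z_3^2$ modulo $x$, and that the weight $6$ part of $m_{23}$ is a nonzero multiple of $z_4^2$ modulo $x,z_3$. So the lifted sections have no common zero on $E$ either. They define a morphism
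\[
\psi\colon Y\to\mbP(1,4,5,6),\qquad\psi^*\mcO(1)\sim_\mbQ B,
\]
of degree $120(B^3)=120(\frac1{20}-\frac1{30})=2$. Let $\sigma$ be its Galois involution.

The proper transform of $\mcH$ has class $nB-eE$ with $e>0$. A curve $C$ contracted by $\psi$ has $(B\cdot C)=0$ and $(E\cdot C)>0$, so it lies in the base locus of this mobile system. Hence $\psi$ contracts no divisor. As $\sigma$ is biregular on the Stein factorisation of $\psi$, it acts on $Y$ as an isomorphism in codimension one.

Now $\sigma_*B=B$. The divisor $E+\sigma_*E$ is a positive multiple of the pullback of $\psi(E)$, so $E+\sigma_*E\sim_\mbQ cB$ with $c>0$. Thus $\sigma_*(nB-eE)\sim_\mbQ(n-ec)B+eE$, and $n'=n-ec<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:smooth} and Lemmas~\ref{lem:others} and~\ref{lem:py}, the only possible maximal centre is $\msp_y$ with $k=4$. For $k=5,6$ we conclude by Theorem~\ref{thm:std}(1).

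Let $k=4$, and let $V$ be a Mori fibre space birational to $X$. Choose a birational map $X\ratmap V$ for which the transform $\mcH\subset|nA|$ in Theorem~\ref{thm:std}(1) has least $n$. By Lemma~\ref{lem:inv}, $\mcH$ has no maximal centre, so the map is an isomorphism.
\end{proof}

\section{Pfaffian Fano $3$-folds of degrees $1/12$ and $1/4$}\label{sec:II}

\begin{Thm}\label{thm:II}
General members of the families $X_{10,11,12,13,14}$ and $X_{7,8,8,9,10}$ listed in the introduction are not birationally rigid.
\end{Thm}

Put $b=2$ in degree $1/12$ and $b=1$ in degree $1/4$, and let $r=b+3$. After reordering the rows, the upper triangle of $M$ and its degrees are
\[
\begin{pmatrix}
w&s&t&u\\ &\xi&m_{24}&v\\ &&m_{34}&m_{35}\\ &&&m_{45}
\end{pmatrix},\qquad
\begin{pmatrix}
3&2b&b+3&3b\\ &b+3&6&2b+3\\ &&2b+3&4b\\ &&&3b+3
\end{pmatrix}.
\]
As $M$ is general, we can take $w,s,t,u,\xi,v$ and a form $x$ of degree $1$ as coordinates, and the other four entries are general polynomials in them.

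The vertex $\msp=\msp_\xi$ lies on $X$. The monomials $\xi t$, $\xi u$, $\xi^2s$ of $F_5,F_4,F_1$ eliminate $t,u,s$ near it. So $\msp$ has type $\frac1r(1,b,3)$, with local coordinates $x,v,w$.

\subsection{The Kawamata blowup}

\begin{Lem}\label{lem:lead}
The divisor $B$ is nef and big. After a change of the coordinates $s,t,u$, their expansions at $\msp$ modulo $x$ begin with $v^2$, $vw$, $v^3$ respectively.
\end{Lem}

\begin{proof}
Put $\xi=1$. The equations $F_1,F_5,F_4$ read
\[
m_{45}-m_{24}m_{35}=-vm_{34},\qquad t=sm_{24}-wm_{34},\qquad u=sv-wm_{35}.
\]
By \eqref{eq:cong} the forms $x,w,s,t$ satisfy $\nu\ge\deg$, and by the last equation so does $u$. On the $(\xi,v)$-line, $F_1$ is a nonzero multiple of $v^2$. So these five forms are $1$-isolating and $B$ is nef. It is big because $(B^3)$ equals $\frac1{12}-\frac1{30}$ or $\frac14-\frac1{12}$.

Now put $x=0$. The terms of weight $2b$ in the first equation are nonzero multiples of $s$ and $v^2$, and $m_{34}$ begins with a nonzero multiple of $v$. Up to nonzero scalars, the expansions of $s,t,u$ therefore begin with
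\[
v^2,\qquad vw+cv^4,\qquad v^3+c'w^b,
\]
where $c,c'\in\mbC$ and $c=0$ if $b=2$. It remains to subtract a multiple of $w^b$ from $u$ and, if $b=1$, a multiple of $s^2$ from $t$.
\end{proof}

\subsection{Birational non-rigidity}

\begin{Lem}\label{lem:count}
We have $I_m=0$ for $m<3b+3$, and $\dim I_{4b+3}\ge2$.
\end{Lem}

\begin{proof}
Grouped by degree, the nonconstant monomials of degree less than $3b+3$ that do not involve $x$ are
\[
\begin{array}{ll}
b=2:& w;\quad s;\quad t,\xi;\quad w^2,u;\quad ws,v;\quad wt,w\xi,s^2,\\
b=1:& s;\quad w,u;\quad s^2,t,\xi;\quad sw,su,v.
\end{array}
\]
By Lemma~\ref{lem:lead}, those of a given degree $m$ begin, modulo $x$, with distinct monomials in $v,w$ of weight at most $m$. So every element of $I_m$ is divisible by $x$. As $\nu(x)=1$, this gives $I_m=xI_{m-1}$, which is zero by induction.

Now let $m=4b+3$. The numbers of monomials of degrees $0,1,\dots,m$ in $w,s,t,u,\xi,v$ are
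\[
1,0,0,1,1,2,2,2,3,4,6,6\quad(b=2),\qquad 1,0,1,2,3,3,6,7\quad(b=1),
\]
with sums $28$ and $23$. The relations of degree $m$ are spanned by $F_4,xF_5$ if $b=2$, and by $F_4$ if $b=1$. So $\dim R_m=26$ or $22$.

A form of degree $m$ lies in $I_m$ if its expansion has no monomial in $x,v,w$ of weight $m,m-r,m-2r,\dots$. For $b=2$ these weights are $11,6,1$, which gives $16+7+1=24$ linear conditions. For $b=1$ they are $7,3$, which gives $15+5=20$. In both cases $\dim I_m\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Let $\lambda$ and $g$ be as in Proposition~\ref{prop:crit}, and let $m=4b+3$. By Lemma~\ref{lem:count} we have $0\le m-\lambda\le b<r$. The space $R_{m-\lambda}$ is spanned by a power of $x$, whereas $\dim I_m\ge2$. So some $h\in I_m$ is not divisible by $g$, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Pfaffian Fano $3$-folds with a Type $\I$ centre}\label{sec:I}

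No generality is assumed in this section.

\begin{Thm}\label{thm:I}
A Pfaffian Fano $3$-fold with a Type $\I$ centre is not birationally rigid.
\end{Thm}

Let $\msp=\msp_\xi$ be the centre, where $\deg\xi=r$. Let $y_1,y_2,y_3$ be the coordinates of weights $1,a,r-a$ in Definition~\ref{def:typeI}. Call the remaining coordinates $x_1,x_2,x_3$, with weights $d_1\le d_2\le d_3$. We shall apply Proposition~\ref{prop:crit} to $g=x_1$ and $h=x_2$. The inequality that this requires can be proved without looking at the list of families.

\subsection{A bound on the weights}

\begin{Lem}\label{lem:shape}
After row operations and permutations, $F_i$ has degree $d_i+r$ and contains the monomial $\xi x_i$, for $i=1,2,3$.
\end{Lem}

\begin{proof}
Among the entries that do not vanish at $\msp$, move one of least degree to the position $m_{45}$. It contains a power $\xi^l$ with $l\ge1$. Adding to the first three rows multiples of the last two by terms $c\xi^j$, we arrange that $m_{i4}$ and $m_{i5}$ vanish at $\msp$ for $i\le3$. Then $n_1=m_{23}$, $n_2=m_{13}$ and $n_3=m_{12}$ vanish there too, by $F_1,F_2,F_3$.

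At the point $\xi=1$ of the cone over $\msp$ we now have $dF_4=dF_5=0$, and $dF_i=m_{45}\,dn_i$ for $i\le3$. Since $\xi,y_1,y_2,y_3$ are local coordinates on the cone, the matrix $(\partial n_i/\partial x_j)$ is invertible there. After permuting the first three rows of $M$, its diagonal entries are nonzero. So $n_i$ contains a monomial $\xi^{c_i}x_i$, and $F_i$ contains $\xi^{l+c_i}x_i$. By \eqref{eq:adj},
\[
2r+\sum d_i=2\sum\omega_j=2\deg m_{45}+\sum\deg n_i=\Bigl(2l+\sum c_i\Bigr)r+\sum d_i.
\]
Hence $l=1$ and $c_1=c_2=c_3=0$.
\end{proof}

\begin{Lem}\label{lem:gap}
We have $d_2<d_1+r$.
\end{Lem}

\begin{proof}
Suppose that $d_2\ge d_1+r$, so in particular $d_2\ge3$. Call $y_1,y_2,y_3,x_1$ the \emph{light} coordinates. The weights of any two distinct light coordinates add up to less than $d_2$.

The six entries appearing in $F_1$ have degree less than $d_1+r$, so they vanish on the $(x_2,x_3)$-line. Each term of each Pfaffian contains one of these entries, so the line lies in $X$.

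Let $\{i,j\}=\{2,3\}$. At $\msp_{x_i}$ the monomial $\xi x_i$ of $F_i$ eliminates $\xi$. Since $X$ contains the line, we may take $x_j$ and two light coordinates as local coordinates there. The point is a terminal quotient singularity of index $d_i$. So its three weights are prime to $d_i$, and two of them add up to a multiple of $d_i$. These two cannot both be light. Hence
\[
d_j+b_i\equiv0\pmod{d_i}
\]
for the weight $b_i$ of some light coordinate, with $b_i$ prime to $d_i$.

For $i=3$ this gives $d_3=d_2+b_3$. For $i=2$ it then gives $b_2+b_3=d_2$. So $b_2$ and $b_3$ belong to the same coordinate, and $d_2=2b_2$. Coprimality forces $d_2=2$, a contradiction.
\end{proof}

\subsection{Birational non-rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Put $\xi=1$ and expand $x_i$ as a power series in $y_1,y_2,y_3$. All its terms have weight congruent to $d_i$ modulo $r$. Homogenise those of weight at most $d_i$ with powers of $\xi$, and subtract them from $x_i$. After this change of coordinates, $x_i\in I_{d_i}$.

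The six coordinates other than $\xi$ are now $1$-isolating, so $B$ is nef. It is big by the inequality in Definition~\ref{def:typeI}.

A nonzero form of degree $m<d_1$ is a polynomial in $\xi,y_1,y_2,y_3$, so it has $\nu\le m$. Thus $\lambda=d_1$, and we may take $g=x_1$ in Proposition~\ref{prop:crit}. The form $h=x_2$ is not divisible by $x_1$, because the coordinates generate $R$ minimally. Its degree is less than $\lambda+r$ by Lemma~\ref{lem:gap}. Hence $X$ is not birationally rigid.
\end{proof}

\section{The table}\label{sec:table}

The first table collects the data used for the rigid families. The last column gives lower bounds for $\nu(f)/\deg f$ on the isolating set, or else the lemma that treats the point.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|l}
(A^3)&\text{point}&\theta_\msp&\text{method}\\ \hline
1/42&\frac12(1,1,1),\ \frac13(1,1,2)&\frac1{21},\ \frac17&1,\ \frac15,\ \frac17\\
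&\frac15(1,1,4)&\frac{10}{21}&1,\ \frac12,\ \frac7{12}\\
&\frac17(1,1,6)&1&1,\ 1,\ 1\\
&\frac15(1,2,3)&\frac57&\text{Lemma~\ref{lem:py}}\\ \hline
1/30&2\times\frac15(1,2,3),\ \frac16(1,1,5)&1&1,\ 1,\ 1\\
&\frac15(1,1,4)&\frac23&\text{Lemma~\ref{lem:py}}\\ \hline
1/20&\frac12(1,1,1)&\frac1{10}&1,\ \frac15,\ \frac15\\
&\frac14(1,1,3)&\frac35&1,\ 1,\ \frac35\\
&2\times\frac15(1,1,4)&1&1,\ 1,\ 1\\
&\frac15(1,2,3)&\frac32&\text{Lemma~\ref{lem:inv}}
\end{array}
\]
The second records the input to Proposition~\ref{prop:crit} for the non-rigid families.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{family}&\text{point}&\deg g&\deg h\\ \hline
X_{10,11,12,13,14}&\frac15(1,2,3)&\ge9&11\\
X_{7,8,8,9,10}&\frac14(1,1,3)&\ge6&7\\
\text{the other }64&\text{Type }\I&d_1&d_2
\end{array}
\]

\end{document}
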